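\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Proper actions via the Floyd metric]{Proper actions of relatively hyperbolic groups\\ via the Floyd metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chatterji and Dahmani that proper affine isometric actions on uniformly convex Banach spaces pass from the peripheral subgroups of a relatively hyperbolic group to the whole group. The cocycles are written down from distance functions for a Floyd metric.
\end{abstract}

\maketitle

\section*{Introduction}
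An infinite group with Kazhdan's property (T) has no proper action on a Hilbert space, and some hyperbolic groups are of this kind. Nevertheless, G.~Yu proved in \cite{Yu} that every hyperbolic group acts properly on an $\ell^p$-space once $p$ is large. Other proofs are due to M.~Bourdon \cite{Bou} and to A.~Alvarez and V.~Lafforgue \cite{AL}. Here and below, actions on Banach spaces are by affine isometries, and an action is \emph{proper} if $\{g : \|g\cdot 0\|\leq R\}$ is finite for every $R$.

A relatively hyperbolic group can act properly only if its peripheral subgroups do. I.~Chatterji and F.~Dahmani established a converse, and the purpose of this note is to give a simpler proof of their result.

\begin{thm}[Chatterji--Dahmani \cite{CD}]\label{main}
Let $G$ be a finitely generated group, hyperbolic relative to $H_1,\dots,H_k$ and non-elementary.
\begin{enumerate}
\item For all large $q$, the group $G$ acts on $\ell^q(\mathbb N)$ with unbounded orbits.
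\item If each $H_i$ acts properly on a uniformly convex Banach space, then $G$ does too.
\item If each $H_i$ acts properly on an $\ell^{p_i}$-space, then $G$ acts properly on an $\ell^q$-space for all large $q$.
\end{enumerate}
\end{thm}

In \cite{CD} the name $\ell^q$-space covers vector-valued sequence spaces: the basic space built there is an $\ell^q$-sum of spaces with the $\ell^1$-norm. We use the name in the same sense in (3). Both (2) and (3) come from the following statement.

\begin{thm}\label{precise}
Let $G$ be a finitely generated group, hyperbolic relative to $H_1,\dots,H_k$. There are $q_0>1$ and a finite set $Z$ such that, if each $H_i$ acts properly on a Banach space $B_i$, then for all $q\in[q_0,\infty)$ the group $G$ acts properly on the $\ell^q$-sum
$$\ell^q(G\times Z)\oplus\ell^q(H_1\backslash G,B_1)\oplus\dots\oplus\ell^q(H_k\backslash G,B_k).$$
\end{thm}

If the $B_i$ are scalar sequence spaces with a common exponent $q\geq q_0$, then so is this sum. For other exponents we add two scalar versions of (3) in Corollary~\ref{scalar}. Actions on real sequence spaces with $p_i\neq2$ give a proper action of $G$ on the complex sequence space $\ell^q$. Actions on arbitrary $L^{p_i}$-spaces, Hilbert spaces included, give one on an $L^q$-space.

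Several earlier results are close to these. E.~Guentner, E.~Reckwerdt and R.~Tessera treat virtually nilpotent peripheral subgroups in \cite{GRT}. As noted in \cite{CD}, following a remark of Bourdon, an action without fixed point on an $L^p$-space can be obtained from M.~Puls' work on the Floyd boundary \cite{Puls} and V.~Gerasimov's Floyd map theorem \cite{Ger}. For properness, the proof in \cite{CD} extends the flow of \cite{AL} to the coned-off Cayley graph. This requires a calculus of angles and cones, followed by stability and confluence estimates for the flow. Our point is that the Floyd metric already gives the whole theorem, and that the one estimate needed about it has a short direct proof.

The idea is best seen on a free product $G=H*K$, with $H$ acting on $B$. Let $A$ be the set of elements whose normal form does not begin with a letter of $H$. The sets $hA$, for $h\in H$, partition $G$, and we let $\Phi:G\to B$ take the value $h\cdot0$ on $hA$. For a given $g$, the difference $\Phi(xg)-\Phi(x)$ vanishes outside finitely many cosets $Hx$, so it defines a cocycle with values in $\ell^q(H\backslash G,B)$. In a relatively hyperbolic group the analogous sets $hA$ may overlap. However, all but finitely many of them are at Floyd distance at least $1/3$ from $A$, so the values $h\cdot 0$ can be glued by a Lipschitz partition of unity. The differences are then $q$-summable because Floyd lengths of edges decay exponentially.

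We keep from \cite{CD} the plan of adding one action that controls the coned-off distance to one induced action for each $H_i$, and the idea of averaging the peripheral cocycle. The first action follows Bourdon's use of finitely many Lipschitz functions \cite{Bou}. The estimate on the Floyd metric is a form of Gerasimov's theorem, and as in \cite{Ger} it rests on thin triangles and Frink's chain argument \cite{Fr}. Partitions of unity were used by M.~Dadarlat and E.~Guentner \cite{DG} for the non-equivariant problem of coarse embeddability. The only outside result used in the proof of Theorem~\ref{main} is Day's theorem on sums of uniformly convex spaces.

\section{Working in the coned-off graph}
Fix a finite symmetric generating set $S$ of $G$, with $1\notin S$ and word length $|\cdot|$. The Cayley graph has vertex set $G$ and edges $\{x,xs\}$ for $s\in S$. The \emph{coned-off graph} $X$ is obtained by adding, for each $i$ and each coset $gH_i$, a vertex $gv_i$ adjacent to the elements of $gH_i$. We write $\hat d$ for its graph metric and $[x,y]$ for a geodesic of $X$. Every edge of $X$ has an endpoint in $G$. A \emph{circuit} is an embedded cycle.

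\begin{defi}[\cite{Bow}, in the form used in \cite{CD}]
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_k$ if $X$ has the following two properties.
\begin{itemize}
\item It is \emph{hyperbolic}: for some integer $\delta\geq1$, each side of a geodesic triangle lies within distance $\delta$ of the union of the other two.
\item It is \emph{fine}: each edge lies in finitely many circuits of any given length.
\end{itemize}
It is \emph{non-elementary} if $G$ is neither virtually cyclic nor equal to some $H_i$.
\end{defi}

Since the vertex $1$ has finite valence, fineness gives the following for every $L$.
\begin{itemize}
\item[(F1)] Only finitely many circuits of length at most $L$ pass through $1$.
\item[(F2)] Only finitely many $h\in H_i$ are joined to $1$ by a path of length at most $L$ avoiding $v_i$.
\end{itemize}
To deduce (F2) from (F1) for $h\neq1$, erase the loops of the path and close it up through $v_i$.

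The next lemma is standard (see \cite[Theorem 3.26]{Os}, or the conical thinness in \cite{CD}). We include a proof.

\begin{lemma}\label{thin}
There is $D\geq1$ such that, for every geodesic triangle on vertices $x,y,z$ of $X$ and every $u\in G\cap[x,y]$, some $u'\in G\cap([x,z]\cup[z,y])$ satisfies $|u^{-1}u'|\leq D$.
\end{lemma}
\begin{proof}
Put $\beta=[x,z]\cup[z,y]$ and $r=2\delta+1$. We may assume that $u=1$ and $1\notin\beta$. By (F1), it suffices to find a circuit of length at most $11r$ containing $1$ and an edge of $\beta$.

From $1$, walk $\delta+1$ steps along $[x,y]$ towards $x$, and then take a shortest path to $\beta$. Stop at the first contact with $\beta$, which may occur during the first stage. Do the same towards $y$. These two walks have length at most $r$, and they meet only at $1$. Indeed, the second stage of either walk stays within $\delta$ of the vertex where that stage begins, while the other walk stays at distance at least $\delta+1$ from this vertex. Erasing loops in each walk, we get an arc $P$ through $1$, of length at most $2r$ and contained in the $r$-ball about $1$, which meets $\beta$ exactly in its two ends $w,w'$.

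Now $\beta$ contains geodesics $[w,z]$ and $[z,w']$. If $\hat d(w,z)\leq3r$, let $Q$ be their concatenation. Otherwise, take $t\in[w,z]$ at distance $3r$ from $w$. It is at distance at least $r>\delta$ from $[w,w']$, hence within $\delta$ of a vertex $t'\in[z,w']$. Let $Q$ follow $[w,z]$ up to $t$, then $[t,t']$, then $[z,w']$ from $t'$ on. The shortcut $[t,t']$ stays at distance at least $2r-\delta>r$ from $1$, so it misses $P$.

In both cases $Q$ has length at most $9r$, it meets $P$ only in $w$ and $w'$, and its edges at $w$ belong to $\beta$. After erasing the loops of $Q$, the union $P\cup Q$ is the required circuit.
\end{proof}

Non-elementarity is needed only for Theorem~\ref{main}(1), through the following familiar fact.

\begin{lemma}\label{unbounded}
If $G$ is infinite and no $H_i$ equals $G$, then $X$ is unbounded.
\end{lemma}
\begin{proof}
If all the $H_i$ are finite, then $X$ is infinite and locally finite. Suppose that $H_i$ is infinite, and take $x\in Gv_i$ with $n=\hat d(x,v_i)>0$. Translating by $H_i$, we may assume that $1\in[x,v_i]$. If $h\in H_i$ and $\hat d(x,hx)<2n$, then geodesics from $1$ to $x$, from $x$ to $hx$ and from $hx$ to $h$ form a path of length at most $4n$ avoiding $v_i$. By (F2) this happens for only finitely many $h$. So the orbit $Gv_i$ contains two points at distance $2n$, and we can translate and repeat.
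\end{proof}

\section{The Floyd metric on the Cayley graph}
Set $\lambda=2^{-1/(2D)}$, and choose $q_0>1$ with $|S|\lambda^{q_0}<1$. From now on $q\in[q_0,\infty)$.

\begin{defi}[Floyd \cite{Fl}]
The \emph{Floyd length} of an edge $\{x,y\}$ of the Cayley graph is $\lambda^{\min(|x|,|y|)}$. The \emph{Floyd metric} $\rho$ on $G$ is the associated path metric.
\end{defi}

Following a word geodesic shows that $\rho(x,xg)\leq|g|\,\lambda^{|x|-|g|}$. At most $|S|^n$ elements have length $n$, so
\begin{equation}\label{sum}
\sum_{x\in G}\rho(x,xg)^q<\infty\qquad\text{for all }g\in G.
\end{equation}
Relative hyperbolicity supplies a bound in the other direction.

\begin{prop}\label{floyd}
Let $x,y$ be distinct elements of $G$, and let $u\in G$ lie on a geodesic of $X$ between them. Then $\rho(x,y)\geq\frac12\lambda^{|u|}$. In particular, $\rho(x,y)>\frac13$ if $|u|\leq D$.
\end{prop}
\begin{proof}
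For $x\neq y$ let $m(x,y)$ be the maximum of $\lambda^{|u|}$ over all such $u$, and set $m(x,x)=0$. For an edge of the Cayley graph, this is its Floyd length. For all $x,y,z\in G$ we have $m(x,y)\leq\sqrt2\max\{m(x,z),m(z,y)\}$: this follows from Lemma~\ref{thin} if the three points are distinct, and is trivial otherwise. Applying it twice gives
$$m(x,y)\leq2\max\{m(x,z),\,m(z,z'),\,m(z',y)\}.$$

We show by induction on the number of edges that $m(x,y)\leq2L$ whenever a path of Floyd length $L$ joins $x$ to $y$ in the Cayley graph. This is clear if there is no edge. Otherwise let $(z,z')$ be an edge containing the midpoint of the path for the Floyd length. The subpaths before and after this edge have Floyd length at most $L/2$, so $m(x,z)\leq L$ and $m(z',y)\leq L$ by induction. Also $m(z,z')\leq L$, and therefore $m(x,y)\leq2L$.

The last assertion holds because $\frac12\lambda^D=\frac1{2\sqrt2}>\frac13$.
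\end{proof}

\section{An action that controls the coned-off distance}
\subsection{Generalities on induced actions}
All the actions of $G$ below come from the following form of induction.

\begin{lemma}\label{induce}
Let a subgroup $H$ of $G$ act on a Banach space $B$. Let $\Phi:G\to B$ be equivariant, meaning that $\Phi(hx)=h\cdot\Phi(x)$ for all $h\in H$ and $x\in G$. Suppose that
$$N_\Phi(g)=\sum_{Hx\in H\backslash G}\|\Phi(xg)-\Phi(x)\|^q$$
is finite for all $g\in G$. Then $G$ acts on $\ell^q(H\backslash G,B)$ with $\|g\cdot0\|^q=N_\Phi(g)$.
\end{lemma}
\begin{proof}
For two equivariant maps $\Psi,\Psi'$, the number $\|\Psi(x)-\Psi'(x)\|$ depends only on $Hx$. Its $\ell^q$-norm over $H\backslash G$ is a distance, possibly infinite, on the affine space of equivariant maps. The affine action $(g\Psi)(x)=\Psi(xg)$ preserves this distance. By hypothesis, it thus preserves the set of maps at finite distance from $\Phi$. If $T$ is a set of representatives of $H\backslash G$, then $\Psi\mapsto(\Psi-\Phi)|_T$ is an affine isometry from that set onto $\ell^q(T,B)$, and it sends $\Phi$ to $0$.
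\end{proof}

\subsection{A relatively proper action}
\begin{prop}\label{relative}
There is a finite set $Z$, independent of $q$, such that $G$ acts on $\ell^q(G\times Z)$ with
$$\|g\cdot0\|^q\geq\tfrac12\,4^{-q}\,\hat d(1,g)\qquad\text{for all }g\in G.$$
\end{prop}
\begin{proof}
Choose $n$ with $\sum_{j\geq n}\lambda^j\leq\frac18$, and let $Z=\{z\in G:|z|\leq n\}$. Following a word geodesic towards $1$ shows that every $x\in G$ is within Floyd distance $\frac18$ of some $z\in Z$. Define
$$\Phi:G\to\ell^q(Z),\qquad\Phi(x)=(\rho(x,z))_{z\in Z}.$$
Using such a $z$ for the lower bound, we get
$$\rho(x,y)-\tfrac14\leq\|\Phi(y)-\Phi(x)\|\leq|Z|\,\rho(x,y).$$
By \eqref{sum}, Lemma~\ref{induce} applies with $H=\{1\}$.

Let $g\neq1$. A geodesic $[1,g]$ contains at least $\frac12\hat d(1,g)$ elements $a$ of $G$. For each of them, $1$ lies on a geodesic from $a^{-1}$ to $a^{-1}g$, so $\rho(a^{-1},a^{-1}g)\geq\frac12$ by Proposition~\ref{floyd}. The term $x=a^{-1}$ of $N_\Phi(g)$ is therefore at least $4^{-q}$.
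\end{proof}

\section{Partitions of unity and subgroup properness}
In this section $H=H_i$ and $v=v_i$ for a fixed $i$. Let
$$A=\{x\in G:\text{some geodesic of $X$ from $x$ to $v$ passes through }1\}.$$
A geodesic from $x\in G$ to $v$ reaches $v$ from a vertex $h\in H$, and then $x\in hA$. Thus the sets $hA$ cover $G$. Equivalently, $A$ meets every coset $Hx$.

\subsection{Separation}
\begin{lemma}\label{separate}
The set $F=\{h\in H:\rho(A,hA)<\frac13\}$ is finite.
\end{lemma}
\begin{proof}
Take $x\in A$ and $y\in hA$ with $\rho(x,y)<\frac13$, and a geodesic triangle on $x,y,v$ with $1\in[x,v]$ and $h\in[y,v]$. Lemma~\ref{thin} gives $u\in G$ on $[x,y]\cup[y,v]$ with $|u|\leq D$. If $x\neq y$, then $u\notin[x,y]$ by Proposition~\ref{floyd}. If $x=y$, then $[x,y]\subseteq[y,v]$. So $u\in[y,v]$ in both cases, and $\hat d(u,h)=\hat d(u,v)-1\leq D$. Go from $1$ to $u$ in the Cayley graph, and then to $h$ along $[y,v]$. This gives a path of length at most $2D$ avoiding $v$, and (F2) concludes.
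\end{proof}

\subsection{Cocycle from a partition of unity}
\begin{prop}\label{peripheral}
Suppose that $H$ acts on a Banach space $B$. Then there are a constant $M$ and an action of $G$ on $\ell^q(H\backslash G,B)$ such that
$$\|g\cdot0\|\geq\|h\cdot0\|-2M$$
whenever $a,av,ah$, with $a\in G$ and $h\in H$, are consecutive vertices of a geodesic from $1$ to $g$.
\end{prop}
\begin{proof}
The function $f(x)=\max\{0,1-3\rho(x,A)\}$ is $3$-Lipschitz for $\rho$. It equals $1$ on $A$, and vanishes on $hA$ for $h\in H\setminus F$. So if $x\in h_0A$ with $h_0\in H$, then $f(h_0^{-1}x)=1$, and $f(hx)=0$ for all $h\in H\setminus Fh_0^{-1}$. We can therefore define, by finite sums,
$$W(x)=\sum_{h\in H}f(hx)\geq1,\qquad\Phi(x)=\frac1{W(x)}\sum_{h\in H}f(hx)\,(h^{-1}\cdot0).$$
Affine maps preserve barycenters, so $\Phi$ is equivariant. The set $E=FF^{-1}$ is finite, and contains $F$ since $1\in F$. With $M=\max_{h\in E}\|h^{-1}\cdot0\|$, we have $\|\Phi\|\leq M$ on $A$.

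Let $x\in A$ and $y\in G$ satisfy $\rho(x,y)<\frac13$. Then $y\in h_0A$ for some $h_0\in F$, so only elements $h\in E$ contribute to $\Phi(x)$ or to $\Phi(y)$. Since $\sum_hf(hx)(h^{-1}\cdot0-\Phi(x))=0$, we have
$$W(y)\big(\Phi(y)-\Phi(x)\big)=\sum_{h\in E}\big(f(hy)-f(hx)\big)\big(h^{-1}\cdot0-\Phi(x)\big),$$
and hence
$$\|\Phi(y)-\Phi(x)\|\leq6M\sum_{h\in E}\rho(hx,hy).$$
Fix $g$ and put $y=xg$. By \eqref{sum}, this estimate applies to all but finitely many $x\in A$, and its right-hand side is a $q$-summable function of $x$. As $A$ meets every coset $Hx$, the sum $N_\Phi(g)$ is finite. Lemma~\ref{induce} gives the action.

Finally, let $a,av,ah$ be as in the statement. Translating the geodesic by $a^{-1}$ shows that $a^{-1}\in A$ and $a^{-1}g\in hA$. Thus $\Phi(a^{-1})$ is within $M$ of $0$, and $\Phi(a^{-1}g)$ is within $M$ of $h\cdot0$. It follows that
$$\|g\cdot0\|\geq\|\Phi(a^{-1}g)-\Phi(a^{-1})\|\geq\|h\cdot0\|-2M,$$
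as required.
\end{proof}

The weights $f(hx)/W(x)$ play the role of the random coset representatives of \cite{CD}.

\section{Proper actions of the whole group}
\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{precise}]
Let $G$ act on the first summand by Proposition~\ref{relative}, and on the others by Proposition~\ref{peripheral}, with constants $M_i$. Suppose that $\|g\cdot0\|\leq R$. By the first proposition, a geodesic $[1,g]$ has length at most $2(4R)^q$. By the second, successive elements of $G$ along it differ by right multiplication by an element of
$$S\cup\bigcup_{i=1}^k\{h\in H_i:\|h\cdot0\|_{B_i}\leq R+2M_i\}.$$
This set is finite because each $H_i$ acts properly. So $g$ is a product of at most $2(4R)^q$ elements of a finite set that depends only on $R$. There are finitely many such products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Proposition~\ref{relative} and Lemma~\ref{unbounded}. Part (3) is Theorem~\ref{precise} with $B_i$ an $\ell^{p_i}$-space. For (2), recall Day's theorem \cite{Day}: for $1<q<\infty$, an $\ell^q$-sum of uniformly convex Banach spaces with a common modulus of convexity is uniformly convex. It applies to the space of Theorem~\ref{precise}, which is an $\ell^q$-sum of copies of the finitely many spaces $\mathbb R,B_1,\dots,B_k$.
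\end{proof}

\subsection{Scalar coefficients}
To obtain a scalar space in (3), one raises the exponents of the peripheral actions before inducing. This step does not involve relative hyperbolicity. For $L^p$-spaces it is a theorem of A.~Marrakchi and M.~de la Salle \cite[Theorem 1]{MS}: if $0<p\leq q<\infty$, then for every action $\alpha$ of a group on an $L^p$-space there is an action $\beta$ on an $L^q$-space with $\|\beta_h(0)\|^q=\|\alpha_h(0)\|^p$ for all $h$. Here is a discrete variant, modelled on the embedding in \cite[Remark 5.10]{MN}.

\begin{lemma}\label{exponent}
Let $1\leq p<q<\infty$ with $p\neq2$. A group $H$ acting properly on $\ell^p(J,\mathbb R)$ also acts properly on $\ell^q(J\times T,\mathbb C)$, where $T=\{\pm2^n:n\in\mathbb Z\}$.
\end{lemma}
\begin{proof}
By the Banach--Lamperti theorem \cite{Lam}, surjective linear isometries of $\ell^p(J,\mathbb R)$ are signed permutations. So $h\in H$ acts by $(h\cdot\xi)_j=\epsilon_j\xi_{\sigma(j)}+b_j$, where $b=h\cdot0$. Direct substitution shows that
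$$(U_h\eta)(j,t)=e^{\mathrm itb_j}\,\eta(\sigma(j),\epsilon_jt)$$
defines a representation of $H$ on the functions $J\times T\to\mathbb C$. It preserves the $\ell^q$-norm. For $\eta_0(j,t)=|t|^{-p/q}$ we have
$$\|U_h\eta_0-\eta_0\|_q^q=\sum_{j\in J}\psi(b_j),\qquad\text{where }\psi(s)=\sum_{t\in T}|t|^{-p}\,|e^{\mathrm its}-1|^q.$$
For $1\leq|s|\leq2$, the function $\psi$ is bounded above because $0<p<q$, and bounded away from $0$ by the term $t=1$. Since $\psi(2s)=2^p\psi(s)$, it lies between two positive multiples of $|s|^p$ on all of $\mathbb R$. Hence $\|U_h\eta_0-\eta_0\|_q^q$ is comparable to $\|h\cdot0\|_p^p$, and $\eta\mapsto U_h(\eta+\eta_0)-\eta_0$ is a proper action on $\ell^q(J\times T,\mathbb C)$.
\end{proof}

\begin{cor}\label{scalar}
Let $G$ be as in Theorem~\ref{precise}, let $1\leq p_i<\infty$, and let $q\geq q_0$ exceed every $p_i$.
\begin{enumerate}
\item If each $H_i$ acts properly on $\ell^{p_i}(J_i,\mathbb R)$ with $p_i\neq2$, then $G$ acts properly on $\ell^q(J,\mathbb C)$ for some set $J$.
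\item If each $H_i$ acts properly on an $L^{p_i}$-space, then $G$ acts properly on an $L^q$-space.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma~\ref{exponent}, respectively \cite[Theorem 1]{MS}, to each $H_i$. Then apply Theorem~\ref{precise}, complexifying the first summand if necessary. A countable $\ell^q$-sum of spaces $\ell^q(J,\mathbb C)$, respectively of $L^q$-spaces, is a space of the same kind.
\end{proof}

\begin{rem}
We do not claim that the target can always be a \emph{real scalar} sequence space. Already for $G=H*\mathbb Z$, this would require raising the exponent within that class for an arbitrary finitely generated group $H$. The inclusion $\ell^p\subseteq\ell^q$, used to change exponents in the last section of \cite{CD}, does not by itself preserve properness. For instance, let $\xi(j)=(1+|j|)^{-1/p}$. The cocycle $n\mapsto\xi(\cdot+n)-\xi$ of $\mathbb Z$ is proper in $\ell^p(\mathbb Z)$ by Fatou's lemma, but it is bounded in $\ell^q(\mathbb Z)$ for $q>p$.
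\end{rem}

\begin{thebibliography}{GRT}

\bibitem[AL]{AL} A.~Alvarez and V.~Lafforgue, \emph{Actions affines isom\'etriques propres des groupes hyperboliques sur des espaces $\ell^p$}, Expo. Math. \textbf{35} (2017), 103--118.

\bibitem[Bou]{Bou} M.~Bourdon, \emph{Cohomologie et actions isom\'etriques propres sur les espaces $L_p$}, in: Geometry, topology, and dynamics in negative curvature, London Math. Soc. Lecture Note Ser., Cambridge Univ. Press, 2016.

\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[CD]{CD} I.~Chatterji and F.~Dahmani, \emph{Proper actions on $\ell^p$-spaces for relatively hyperbolic groups}, Ann. H. Lebesgue \textbf{3} (2020), 35--66; arXiv:1801.08047.

\bibitem[DG]{DG} M.~Dadarlat and E.~Guentner, \emph{Uniform embeddability of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{612} (2007), 1--15.

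\bibitem[Day]{Day} M.~M.~Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem[Fl]{Fl} W.~J.~Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. \textbf{57} (1980), 205--218.

\bibitem[Fr]{Fr} A.~H.~Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem[Ger]{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{22} (2012), 1361--1399.

\bibitem[GRT]{GRT} E.~Guentner, E.~Reckwerdt and R.~Tessera, \emph{Proper actions and weak amenability of classical relatively hyperbolic groups}, Ann. Inst. Fourier, published online 2025, doi:10.5802/aif.3737.

\bibitem[Lam]{Lam} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem[MS]{MS} A.~Marrakchi and M.~de la Salle, \emph{Isometric actions on $L_p$-spaces: dependence on the value of $p$}, Compos. Math. \textbf{159} (2023), 1300--1313; arXiv:2001.02490.

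\bibitem[MN]{MN} M.~Mendel and A.~Naor, \emph{Euclidean quotients of finite metric spaces}, Adv. Math. \textbf{189} (2004), 451--494.

\bibitem[Os]{Os} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem[Pu]{Puls} M.~J.~Puls, \emph{The first $L^p$-cohomology of some groups with one end}, Arch. Math. (Basel) \textbf{88} (2007), 500--506.

\bibitem[Yu]{Yu} G.~Yu, \emph{Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces}, Geom. Funct. Anal. \textbf{15} (2005), 1144--1151.

\end{thebibliography}

\end{document}
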